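\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{mathptmx}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
{-3.25ex\@plus -1ex \@minus -.2ex}{-0.01 mm}{\normalfont\large\bfseries}}
\makeatother

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{example}[Thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\def\Gr{{\rm Gr}}
\def\ii{{\mathbf i}}
\def\jj{{\mathbf j}}
\def\tB{\widetilde{B}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\proof{\medskip\noindent{\it Proof --- \ }}
\def\cqfd{\hfill $\Box$ \bigskip}
\def\finex{\hfill$\diamond$}

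\begin{document}

\title{\bf Cluster tori in partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be of type $A_n$ or $D_4$, and give a partial flag variety of $G$ the
cluster structure of Gei{\ss}, Leclerc and Schr\"oer. We show that a flag at
which no frozen variable vanishes lies in a cluster torus if and only if its
stabilizer in the maximal torus is the centre of $G$. This proves the deep locus
conjecture of Castronovo, Gorsky, Simental and Speyer for these varieties, and in
particular for all Grassmannians. We also prove the conjecture for all open
positroid varieties, and for all double Bott-Samelson cells of type $A_n$ or
$D_4$, with arbitrary coefficients and over any field.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Let $G$ be a simply connected simple complex group with simply-laced Dynkin
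diagram, $H$ a maximal torus, and $Y=P\backslash G$ a partial flag variety.
Gei{\ss}, Leclerc and Schr\"oer \cite{GLS} used rigid modules over the
preprojective algebra to construct a cluster structure on $Y$, extending the one
found by Scott \cite{Sc} for Grassmannians. Let $Y^\circ$ be the open set on
which no frozen variable vanishes. Each cluster defines a torus in $Y^\circ$,
namely the set on which none of its variables vanishes. It is through these charts
that cluster theory is applied to total positivity and Poisson geometry. One would
therefore like to know whether they form an atlas, and if not, which points they
miss. A point lying in no cluster torus is called {\em deep}.

There is one evident obstruction. The group $H/Z(G)$ rescales the cluster
variables and acts freely on every cluster torus, so a point with a nontrivial
stabilizer is deep. Every cluster variety carries such a group of rescalings.
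Castronovo, Gorsky, Simental and Speyer \cite{CGSS}, following a conversation
between Shende and Speyer, conjectured that for locally acyclic cluster varieties
there is no other obstruction. They proved this for finite cluster type, and for
$\Gr(2,N)$ and $\Gr(3,N)$. Beyer and Muller \cite{BM} determined the deep points
for unpunctured surfaces. Neville and Simental \cite{NS} proved the conjecture for
trees, and showed that it fails for some other acyclic quivers. Thus it cannot
follow from local acyclicity alone. To our knowledge it has remained open for
$\Gr(k,N)$ with $4\le k\le N-4$.

In this paper we prove the conjecture for all partial flag varieties of type $A_n$
and $D_4$.

\begin{Thm}\label{thmA}
Let $G$ be of type $A_n$ or $D_4$. A point of $Y^\circ$ lies in a cluster torus if
and only if its stabilizer in $H$ is the centre of $G$.
\end{Thm}

For instance, a $k$-plane in $\C^N$ whose $N$ cyclically consecutive Pl\"ucker
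coordinates are nonzero lies in a cluster torus if and only if its matroid is
connected. The cluster tori cover $\Gr(k,N)^\circ$ if and only if $\gcd(k,N)=1$.

Theorem~\ref{thmA} comes from a statement about quivers. In
Section~\ref{sect2} we define {\em free} points of a cluster algebra, with values
in any field. Over $\C$ these are the points with trivial stabilizer. To a word
$\ii$ in the vertices of a Dynkin diagram, reduced or not, one attaches a quiver
$Q(\ii)$ by the rule of \cite{BFZ}. Up to mutation, these are the quivers of the
double Bott-Samelson cells of Shen and Weng \cite{SW}.

\begin{Thm}\label{thmB}
Let $Q$ be the quiver of a word of type $A_n$ or $D_4$, or the quiver of a reduced
plabic graph. In any cluster algebra whose mutable quiver is $Q$, a point lies in
a cluster torus if and only if it is free.
\end{Thm}

The proof is by induction. It uses a vertex $c$ joined to the rest of the quiver
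by a single arrow, say to $k$, and passes to $Q\setminus c$ and
$Q\setminus\{c,k\}$. This scheme is due to Muller and Speyer \cite{MS}, who used it
to prove local acyclicity, and it is the leaf recurrence of Galashin and Lam
\cite{GL2}. The difficulty is that freezing $c$ enlarges the group of rescalings,
so that a free point may cease to be free. There are, however, two ways of
freezing $c$, before and after mutating it. We show that one of them preserves
freeness as soon as $k$ can be made a source or a sink of $Q\setminus c$. For words
this last condition is checked by a direct computation. For plabic graphs it
follows from an Auslander-Reiten triangle in a 2-Calabi-Yau category.

We do not prove Theorem~\ref{thmA} in types $D_n\ (n\ge5)$ and $E$. For each of
these diagrams we only reduce it to finitely many quivers; see
Section~\ref{sect8}.

\section{Points of cluster algebras}\label{sect2}

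\subsection{}
Quivers are finite, without loops or 2-cycles. A seed consists of variables
$x_1,\ldots,x_m$ and an integer $m\times d$ matrix $\tB=(b_{ij})$ whose upper
$d\times d$ block is skew-symmetric \cite{FZ}. Its {\em quiver} $Q$ has vertices
$1,\ldots,d$, and $b_{ij}$ arrows $i\to j$ when $b_{ij}>0$. The variables
$x_{d+1},\ldots,x_m$ are frozen, and a Laurent monomial in them is called a
{\em coefficient}. We write $x_j'$ for the variable obtained by mutation at $j$.

The cluster algebra $\A$ is the ring generated by the cluster variables and the
coefficients. The upper cluster algebra $\U$ is the intersection of the Laurent
polynomial rings over $\Z$ attached to all the seeds. We have $\A\subseteq\U$.

A {\em point} of $\A$ is a ring homomorphism $p$ from $\A$ to a field. It
{\em lies in a cluster torus} if there is a seed none of whose variables vanishes
at $p$.

\subsection{}
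Put $X=\Z^m/\tB\Z^d$, and let $\deg x_i\in X$ be the class of the $i$th basis
vector. The exchange relations are homogeneous, so $\A$ is graded by $X$ and all
cluster variables are homogeneous. Any other seed gives the same group and the
same grading.

For a point $p$, let $X_p\subseteq X$ be the subgroup generated by the degrees of
the homogeneous elements which do not vanish at $p$. It contains the degrees of the
coefficients. We say that $p$ is {\em free} if $X_p=X$. Since the degrees of the
variables of any seed generate $X$, a point of a cluster torus is free.

The group $\Hom(X,\C^*)$ acts on the complex points of $\A$. This is the group of
rescalings considered in \cite{CGSS}. The stabilizer of $p$ is
$\Hom(X/X_p,\C^*)$, so a complex point is free if and only if its stabilizer is
trivial.

\begin{Def}{\rm
A quiver $Q$ has the {\em covering property} if the following hold for every seed
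with quiver $Q$, whatever its frozen rows:
\begin{itemize}
\item[(a)] $\A=\U$;
\item[(b)] every free point of $\A$ lies in a cluster torus.
\end{itemize}}
\end{Def}

Condition (a) is included only for the sake of the induction. The covering property
depends only on the mutation class of $Q$, and the empty quiver has it.

\begin{example}\label{ex1}{\rm
For $\Gr(2,4)$ there is one exchange relation,
$\Delta_{13}\Delta_{24}=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}$. At the plane
spanned by $(1,0,1,0)$ and $(0,1,0,1)$ the frozen variables are nonzero and
$\Delta_{13}=\Delta_{24}=0$. This plane is deep. It is fixed by
${\rm diag}(t,t^{-1},t,t^{-1})$.
\finex}
\end{example}

\subsection{}\label{ssfreeze}
For a vertex $j$ of $Q$, let $\A_j$ and $\U_j$ be the algebras obtained from the
same seed by freezing $j$. Their quiver is $Q\setminus j$. Every seed of $\A_j$
comes from a seed of $\A$, hence
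\[
\A_j\subseteq\A[x_j^{-1}]\subseteq\U[x_j^{-1}]\subseteq\U_j .
\]
If $Q\setminus j$ has the covering property these four rings coincide, an
observation of Muller \cite{Mu}. The grading group $X^j$ of $\A_j$ maps onto $X$,
and the kernel is generated by the class $\beta_j$ of the $j$th column of $\tB$.

\begin{Lem}\label{lemfreeze}
Assume that $Q\setminus j$ has the covering property. Let $p$ be a free point of
$\A$ with $p(x_j)\ne0$, regarded also as a point of $\A_j=\A[x_j^{-1}]$. If
$\beta_j\in X^j_p$, then $p$ lies in a cluster torus.
\end{Lem}

\proof
Let $f\in\A$ be homogeneous with $p(f)\neq0$. Write $f$ as a sum of
$X^j$-homogeneous elements of $\A_j$. Their degrees all map to $\deg f$, and one of
them does not vanish at $p$. Hence $X^j_p$ maps onto $X_p=X$. It contains the kernel
of $X^j\to X$, so $X^j_p=X^j$. Thus $p$ is free for $\A_j$, and lies in the torus of
a seed of $\A_j$.
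\cqfd

\begin{Lem}\label{lemisol}
Let $c$ be an isolated vertex of $Q$, and assume that $Q\setminus c$ has the
covering property. Then so does $Q$. Moreover $\A=\A'[x_c,x_c']$, where $\A'$ is
the cluster algebra obtained by deleting $x_c$ together with row and column $c$.
\end{Lem}

\proof
Mutation at $c$ commutes with the other mutations, and $R=x_cx_c'$ is a sum of two
coefficients. Let $f\in\U$, and write
\[
f=\sum_{e\in\Z} a_e\,x_c^{\,e}=\sum_{e\in\Z} a_eR^e\,(x_c')^{-e}
\]
with $a_e$ in the fraction field of $\A'$. Then $a_e$ and $a_eR^e$ are Laurent
polynomials in every seed of $\A'$, so they belong to $\A'$. Using the first
expression for $e\ge0$ and the second for $e<0$, we get
$\U=\A'[x_c,x_c']=\A$.

Row $c$ of $\tB$ is zero. So there is a homomorphism $X\to\Z$ sending $\deg x_c$ to
$1$, $\deg x_c'$ to $-1$, and the degrees occurring in $\A'$ to $0$. If $x_c$ and
$x_c'$ both vanish at $p$, it kills $X_p$, and $p$ is not free. For a free point we
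may therefore assume, after mutating at $c$ if necessary, that $p(x_c)\ne0$. Since
$\beta_c$ is the degree of a coefficient, Lemma~\ref{lemfreeze} applies.
\cqfd

\section{Quivers with a leaf}\label{sect3}

\subsection{}
The first lemma is the reason why there are no deep points in type $A_2$
(compare \cite{CGSS}).

\begin{Lem}\label{lempent}
Let $c$ and $k$ be vertices joined by exactly one arrow. Let $p$ be a point with
$p(x_c)=p(x_c')=0$, and suppose that $p(x_j)\neq0$ for every vertex $j\neq c$
adjacent to $c$ or to $k$. Then the two new variables obtained by mutating at $k$
and then at $c$ do not vanish at $p$.
\end{Lem}

\proof
Put $y=x_k'$, and let $y'$ be the variable obtained by mutating at $c$ and then at
$k$. By the pentagon periodicity in rank two \cite{FZ}, the two new variables of
the statement are $y$ and $y'$. We have
\[
x_ky=x_cM_1+M_2,\qquad x_ky'=x_c'N_1+N_2,
\]
where $M_2$ and $N_2$ are monomials in frozen variables and in the $x_j$ of the
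statement. At $p$ the right-hand sides take the nonzero values $p(M_2)$ and
$p(N_2)$.
\cqfd

\subsection{}
We call $c$ a {\em leaf attached to} $k$ if $Q$ has exactly one arrow incident to
$c$, and its other end is $k$. The exchange relations at $c$ and $k$ then read
\begin{equation}\label{eqleaf}
x_cx_c'=a\,x_k+b,\qquad x_kx_k'=x_cM_1+M_2,
\end{equation}
where $a,b$ are coefficients and $M_1,M_2$ are monomials not involving $x_c$ or
$x_k$. Mutation at $c$ does not change $Q\setminus c$. Mutations at vertices other
than $c$ and $k$ do not change column $c$ of $\tB$, so they preserve the leaf and
the variable $x_c'$.

\begin{Prop}\label{propleaf}
Let $c$ be a leaf attached to $k$. Assume that $Q\setminus c$ and
$Q\setminus\{c,k\}$ have the covering property. Then $\A=\U$, and a free point $p$
lies in a cluster torus unless
\[
p(x_k)=p(M_1)=p(M_2)=0 .
\]
\end{Prop}

\proof
By Lemma~\ref{lemisol}, $Q\setminus k$ has the covering property. So by
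\ref{ssfreeze}, $\U$ is contained in $\A[x_c^{-1}]\cap\A[x_k^{-1}]$. By
(\ref{eqleaf}), $x_c$ and $x_k$ generate the unit ideal of $\A$, so this
intersection is $\A$.

Let $p$ be a free point. In $X^c$ the class $\beta_c$ is equal to $\pm\deg x_k$ up
to the degree of a coefficient. Hence Lemma~\ref{lemfreeze} gives:
\begin{equation}\label{eqcrit}
\mbox{if $p(x_c)\neq0$ and $\deg x_k\in X^c_p$, then $p$ lies in a cluster torus.}
\end{equation}
The same is true for the seed mutated at $c$. We distinguish three cases.

\smallskip
(a) Suppose that $p(x_k)\ne0$, and that $p(x_c)\ne0$ or $p(x_c')\neq0$. Then
(\ref{eqcrit}) applies to one of the two seeds.

\smallskip
(b) Suppose that $p(x_k)=0$ and that $M_1,M_2$ do not both vanish at $p$. By
(\ref{eqleaf}), none of $x_c,x_c',M_1,M_2$ vanishes at $p$. Put $y=x_k'$, and let
$y'$ be the variable obtained by mutating at $c$ and then at $k$.

Replacing $\tB$ by $-\tB$ if necessary, we may assume $b_{ck}=1$. Then column $k$ is
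the exponent vector of $x_cM_1/M_2$, and column $c$ is that of $b/(ax_k)$. Mutation
at $c$ replaces $b_{ck}$ by $-1$, and $b_{ik}$ by $b_{ik}+\max(b_{ic},0)$ for
$i\ne c$. So the new column $k$ is the exponent vector of $bM_1/(x_c'M_2)$, and
\[
x_ky'=u\,(bM_1+x_c'M_2)
\]
for some coefficient $u$. On the other hand (\ref{eqleaf}) gives
$x_kx_c'y=(ax_k+b)M_1+x_c'M_2$. Therefore
\[
x_c'\,y-u^{-1}y'=a\,M_1 .
\]
The right-hand side does not vanish at $p$, so $p(y)\ne0$ or $p(y')\ne0$.

Now $y$ is a cluster variable of $\A_c$, and $\deg x_k=\deg M_2-\deg y$ in $X^c$.
So if $p(y)\ne0$, then (\ref{eqcrit}) applies. If $p(y')\neq0$, the same argument
applies to the seed mutated at $c$, with $y'$ and $ubM_1$ in place of $y$ and
$M_2$.

\smallskip
(c) Suppose that $p(x_c)=p(x_c')=0$. Then $p(x_k)\neq0$. Let $\A''$ be obtained by
freezing $k$ and deleting $c$. By \ref{ssfreeze} and Lemma~\ref{lemisol},
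\[
\A[x_k^{-1}]=\A''[x_c,x_c'].
\]
Let $X''$ be the grading group of $\A''$. We claim that $p$ is free for $\A''$.

Let $f\in\A$ be homogeneous with $p(f)\ne0$. Write $f$ as a sum of terms of degree
$\deg f$, each being the product of a monomial in $x_c,x_c'$ and an
$X''$-homogeneous element of $\A''$. Some term does not vanish at $p$, and this term
lies in $\A''$. So the natural map $X''\to X$ sends $X''_p$ onto $X$.

The only nonzero entry in row $c$ of $\tB$ is $b_{ck}=\pm1$. Hence an integer
combination of the columns with zero entry in row $c$ does not involve column $k$.
It follows that the kernel of $X''\to X$ is generated by the class of column $c$.
This is the degree of a coefficient of $\A''$, so it lies in $X''_p$. The claim is
proved.

The quiver of $\A''$ is $Q\setminus\{c,k\}$. So some sequence of mutations avoiding
$c$ and $k$ leads to a seed of $\A$ in which $x_c$ is the only variable vanishing
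at $p$. In this seed $c$ is still a leaf attached to $k$, and $x_c'$ is unchanged.
Lemma~\ref{lempent} now produces a seed with no vanishing variable.
\cqfd

\begin{Cor}\label{cortail}
Let $c$ be a leaf attached to $k$, and assume that $Q\setminus c$ and
$Q\setminus\{c,k\}$ have the covering property. Suppose that some sequence of
mutations avoiding $k$ turns $k$ into a source or a sink of $Q\setminus c$. Then $Q$
has the covering property.
\end{Cor}

\proof
Perform these mutations in $Q$. The hypotheses of Proposition~\ref{propleaf} are
preserved, and now $M_1$ or $M_2$ is a coefficient. It vanishes at no point.
\cqfd

\section{The quivers $Q(\ii)$}\label{sect4}

\subsection{}\label{ssword}
Let $\Delta$ be a Dynkin diagram of type $A,D,E$, with vertex set $I$ and Weyl
group $W$. Let $\ii=(i_1,\ldots,i_r)$ be any word in $I$. For a position $m$, let
$m^+$ be the next position carrying the letter $i_m$, if there is one. The vertices
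of $Q(\ii)$ are the positions $m$ for which $m^+$ exists. For two vertices $m<l$
there is
\begin{itemize}
\item an arrow $m\to l$ if $l=m^+$;
\item an arrow $l\to m$ if $l<m^+<l^+$ and $i_m,i_l$ are adjacent in $\Delta$.
\end{itemize}
There are no other arrows. Erasing the first or the last letter of $\ii$ deletes at
most one vertex, and leaves the rest of the quiver unchanged.

We use the following known fact \cite[\S3]{SW}; for reduced words see also
\cite[Remark 2.14]{BFZ}.

\begin{Lem}\label{lemmoves}
The mutation class of $Q(\ii)$ is preserved by commutation moves, by braid moves
$(s,t,s)\leftrightarrow(t,s,t)$ for adjacent $s,t$, and by the rotation
$(i_1,i_2,\ldots,i_r)\mapsto(i_2,\ldots,i_r,i_1)$.
\cqfd
\end{Lem}

A braid move is a single mutation. The rotation is obtained by mutating from left
to right at the vertices carrying the letter $i_1$.

\subsection{}
The next lemma provides the last hypothesis of Corollary~\ref{cortail}.

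\begin{Lem}\label{lemsink}
Let $k_1=1<k_2<\cdots<k_t$ be the vertices of $Q(\ii)$ carrying the first letter
$s=i_1$, with $t\ge1$. After mutating successively at $k_2,\ldots,k_t$, the vertex
$k_1$ is a sink.
\end{Lem}

\proof
The letter $l$ will denote a vertex such that $i_l$ is adjacent to $s$. Let $a(l)$
and $b(l)$ be the numbers of occurrences of $s$ before the positions $l$ and $l^+$.
Thus $1\le a(l)\le b(l)\le t+1$. The arrows of $Q(\ii)$ incident to the $k_j$ are
those of the path $k_1\to\cdots\to k_t$ and, for each $l$ with $a(l)<b(l)$, the
arrows $l\to k_{a(l)}$ and $k_{b(l)}\to l$. Here and below we omit arrows involving
$k_j$ with $j>t$.

We claim that for $1\le j\le t$, after mutating at $k_2,\ldots,k_j$, the arrows
incident to $k_1$ and $k_{j+1}$ are as follows.
\begin{itemize}
\item At $k_1$: an arrow to $k_{j+1}$; an arrow from $k_j$ if $j\ge2$; an arrow from
each $l$ with $a(l)=1$ and $b(l)>j$.
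\item At $k_{j+1}$: an arrow from $k_1$; an arrow from each $l$ with
$2\le a(l)\le j+1<b(l)$; an arrow to $k_{j+2}$; an arrow to $k_j$ if $j\ge2$; an
arrow to each $l$ with $a(l)=1$ and $b(l)=j+1$.
\end{itemize}
This holds for $j=1$. Assume it up to some $j<t$, and mutate at $k_{j+1}$.

At $k_1$, the arrow to $k_{j+1}$ is reversed and an arrow to $k_{j+2}$ is created.
The arrow from $k_j$ (if $j\ge2$) is cancelled, and so are the arrows from the $l$
with $a(l)=1$ and $b(l)=j+1$.

The vertex $k_{j+2}$ was not adjacent to any vertex mutated before, so until now it
had its original arrows. Its arrow from $k_{j+1}$ is reversed. It receives new
arrows from $k_1$ and from the $l$ with $2\le a(l)\le j+1<b(l)$. Those with
$b(l)=j+2$ cancel the arrows $k_{j+2}\to l$. This gives the claim for $j+1$.

For $j=t$ the claim shows that no arrow starts at $k_1$.
\cqfd

\begin{Prop}\label{propsquare}
Let $\ii=(s,s,\jj)$. If $Q(s,\jj)$ and $Q(\jj)$ have the covering property, so does
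$Q(\ii)$.
\end{Prop}

\proof
Let $c$ be the vertex $1$. Then $Q(\ii)\setminus c=Q(s,\jj)$. No position lies
between $c$ and $c^+=2$, so $c$ is not joined to a vertex carrying another letter.
If $s$ does not occur in $\jj$, then $c$ is isolated and Lemma~\ref{lemisol}
applies. Otherwise $c$ is a leaf attached to $k=2$, and
$Q(\ii)\setminus\{c,k\}=Q(\jj)$. We conclude by Corollary~\ref{cortail} and
Lemma~\ref{lemsink}, the latter applied to $(s,\jj)$.
\cqfd

\begin{example}{\rm
In type $A_2$, a braid move and two rotations transform $(1,2,1,2,1,2)$ into
$\ii=(1,1,2,1,1,2)$. The quiver $Q(\ii)$ has arrows $1\to2$, $2\to4$, $3\to2$. It is
of type $D_4$, like the quiver of $\Gr(3,6)$. The vertex $1$ is a leaf attached to
$2$, and mutation at $4$ makes $2$ a sink. The two smaller quivers are of types
$A_3$ and $A_1\times A_1$.
\finex}
\end{example}

\subsection{}
We recall a theorem of Geck and Pfeiffer \cite[Th. 3.2.9]{GP}: every $w\in W$ can be
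brought to an element of minimal length in its conjugacy class by a sequence of
conjugations by simple reflections, none of which increases the length.

\begin{Prop}\label{propred}
Assume that $Q(\jj)$ has the covering property for every word $\jj$ shorter than
$\ii$. If $\ii$ is not a reduced word of an element of minimal length in its
conjugacy class, then $Q(\ii)$ has the covering property.
\end{Prop}

\proof
By Lemma~\ref{lemmoves} and Proposition~\ref{propsquare}, it is enough to transform
$\ii$ by commutations, braid moves and rotations into a word with two equal
consecutive letters. If $\ii$ is not reduced, this is possible by Tits' solution of
the word problem.

Let $\ii$ be a reduced word of $w$. If $\ell(sws)=\ell(w)$ and $sws\neq w$, then $w$
has a reduced word beginning or ending with $s$, and moving this letter to the other
end gives a reduced word of $sws$. So, by the theorem of Geck and Pfeiffer, we may
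assume that $\ell(sws)=\ell(w)-2$ for some simple reflection $s$. Then $w$ has a
reduced word which begins and ends with $s$, and one rotation finishes the proof.
\cqfd

\section{Types $A_n$ and $D_4$}\label{sect5}

\subsection{}
In type $A_n$ nothing more is needed.

\begin{Thm}\label{thmtypeA}
For every word $\ii$ of type $A_n$, the quiver $Q(\ii)$ has the covering property.
\end{Thm}

\proof
We use induction on the length. By Proposition~\ref{propred} we may assume that
$\ii$ is a reduced word of a permutation $w\in\mathfrak S_{n+1}$ of minimal length in
its class. If $w$ has $e$ cycles, this length is $n+1-e$. A word for a permutation
with $e$ cycles contains at least $n+1-e$ distinct letters. So no letter of $\ii$ is
repeated, and $Q(\ii)$ is empty.
\cqfd

\subsection{}
In type $D_4$ we shall meet the following quivers.

\begin{Lem}\label{lemhex}
Every acyclic orientation $Q$ of a hexagon has the covering property.
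\end{Lem}

\proof
Since $Q$ is acyclic we have $\A=\U$ \cite{Mu}. Let $p$ be a free point, and $S$ the
set of vertices $j$ with $p(x_j)=0$. If $j\to k$ is an arrow with $j,k\in S$, the
exchange relation at $k$ gives an arrow $k\to l$ with $l\in S$. Repeating this would
produce an oriented cycle. So no two vertices of $S$ are adjacent.

Mutate at those $j\in S$ for which $p(x_j')\ne0$, and let $S_0$ be the set of the
other elements of $S$. In the new seed the vanishing variables are the $x_j$ with
$j\in S_0$. For these $j$, the variable $x_j'$ and the arrows incident to $j$ have
not changed.

Suppose that $|S_0|=3$, so that $S=S_0$ consists of every second vertex. Freezing
the other three vertices leaves a quiver without arrows. By Lemma~\ref{lemisol} and
the argument of \ref{ssfreeze}, the localization of $\A$ at these three variables is
generated by the $x_j,x_j'\ (j\in S)$ over the Laurent polynomials in the remaining
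variables of the seed. Each column of $\tB$ has an even sum over the rows in $S$. So
there is a homomorphism $X\to\Z/2$ sending the degrees of $x_j,x_j'\ (j\in S)$ to $1$
and those of the remaining variables to $0$. It kills $X_p$, a contradiction.

Thus $|S_0|\le2$. If $c\in S_0$, it has a neighbour $k$ which is not adjacent to
another element of $S_0$. Lemma~\ref{lempent} removes the vanishing at $c$, and does
not affect the other element of $S_0$, if there is one. A second application of the
lemma removes that one.
\cqfd

\begin{Thm}\label{thmD4}
For every word $\ii$ of type $D_4$, the quiver $Q(\ii)$ has the covering property.
\end{Thm}

\proof
We use induction on the length, and assume by Proposition~\ref{propred} that $\ii$
is a reduced word of an element of minimal length in its class. If some letter is
missing, $Q(\ii)$ is the quiver of a word of type $A$. Otherwise the class is
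cuspidal, and the length is $4$, $6$ or $12$ \cite[\S3.1, \S3.4]{GP}. In the first
two cases $Q(\ii)$ has at most two vertices and one arrow, so it is again the quiver
of a word of type $A$.

There remains the longest element. Label the central node by $3$ and take
$\ii=(1,2,4,3)^3$. The quiver $Q=Q(\ii)$ has two vertices $u_s<v_s$ for each letter
$s\in\{1,2,4\}$, and two vertices $l_1<l_2$ for the letter $3$. Its arrows are
\[
l_1\to l_2,\qquad u_s\to v_s\to l_1\to u_s,\qquad l_2\to v_s\qquad(s=1,2,4).
\]
Both $Q\setminus l_2$ and $Q\setminus u_1$ are quivers of shorter words.

First mutate $Q$ at $l_1$. Then $l_2$ becomes a leaf attached to $l_1$. The other
six vertices form the acyclic hexagon with arrows $v_s\to u_t\ (s\ne t)$. By
Lemma~\ref{lemhex} and Proposition~\ref{propleaf} we have $\A=\U$, and a free point
$p$ with $p(x_{l_1}')\ne0$ lies in a cluster torus. If $p(x'_{l_1})=0$, the first
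relation of (\ref{eqleaf}) shows that $p(x_{l_2})\neq0$.

For such a point, mutate $Q$ at $v_1$ instead. The arrows $l_1\to u_1$ and
$l_1\to l_2$ are cancelled, and the arrows incident to $v_1$ become
\[
l_1\to v_1,\qquad v_1\to u_1,\qquad v_1\to l_2 .
\]
So $u_1$ is a leaf attached to $v_1$, and the monomial $M_1$ of (\ref{eqleaf}) is
$x_{l_2}$ times a coefficient. It does not vanish at $p$. If we delete $u_1,v_1$ and
mutate at $u_2$ and $u_4$, we obtain the acyclic hexagon formed by the two paths
$l_2\to v_s\to u_s\to l_1\ (s=2,4)$. Hence Proposition~\ref{propleaf} applies again,
and $p$ lies in a cluster torus.
\cqfd

\section{Cluster tori in $B_K^-\backslash G$}\label{sect6}

\subsection{}
We follow the notation of \cite{GLS}. Let $n=|I|$, let $J\subseteq I$ be nonempty,
and put $K=I\setminus J$. Let $Y=B_K^-\backslash G$. Its big cell is identified with
the unipotent radical $N_K$ of the opposite parabolic subgroup, and $H$ acts on
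$N_K$ by conjugation. Let $w_0$ and $w_0^K$ be the longest elements of $W$ and of the
subgroup generated by the $s_k\ (k\in K)$, of lengths $r$ and $r_K$.

Choose a reduced word $\ii=(\ii',\ii'')$ of $w_0$ such that $\ii'$ is a reduced word
of $w_0^K$. Add positions $-1,\ldots,-n$ in front of it, with $i_{-j}=j$. Put
$u_{\le m}=s_{i_1}\cdots s_{i_m}$, and $u_{\le m}=e$ for $m<0$. By
\cite[Prop. 9.4]{GLS}, the cluster algebra $\A_J\subseteq\C[N_K]$ has an initial seed
consisting of the $r-r_K$ generalized minors
\[
\varphi_m=D_{u_{\le m}(\varpi_{i_m}),\,w_0(\varpi_{i_m})},\qquad (r_K<m^+\le r).
\]
The variable $\varphi_m$ is mutable if $m>r_K$. The $n$ frozen variables are the
$D_{w_0^K(\varpi_i),\,w_0(\varpi_i)}\ (i\in I)$. The exchange matrix is given by the
rule of \ref{ssword}. In particular the quiver of this seed is $Q(\ii'')$.

We have $\A_J=\C[N_K]$. This is proved in \cite[\S10.4]{GLS} for types $A_n$ and
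$D_4$, and in \cite{GLS2} in general. The cluster structure on $Y$ is obtained by
homogenizing the cluster variables of $\A_J$, and by adding frozen variables whose
non-vanishing defines the big cell \cite[\S10.2]{GLS}. Therefore $Y^\circ$ is the
open subset of $N_K$ on which the $n$ frozen minors do not vanish. It is the set of
complex points of the ring $\A$ attached to the above seed.

\subsection{}
The cluster variables are eigenvectors of $H$. The character of $\varphi_m$ is
\[
\gamma_m=u_{\le m}(\varpi_{i_m})-w_0(\varpi_{i_m}).
\]
This defines a homomorphism from $X$ to the root lattice.

\begin{Lem}\label{lemX}
This homomorphism is an isomorphism. Hence $\Hom(X,\C^*)=H/Z(G)$.
\end{Lem}

\proof
Let $l$ be a mutable index. Column $l$ of the exchange matrix has the entry $1$ in
the row $m$ with $m^+=l$. Its other nonzero entries are in rows $m$ with $m^+>l$. By
descending induction on $m^+$, the group $X$ is generated by the $n$ elements
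$\deg\varphi_m$ for which $l=m^+$ is the last occurrence of its letter.

For such $m$ we have
\[
\gamma_m=u_{\le l-1}(\varpi_{i_l})-u_{\le l}(\varpi_{i_l})=u_{\le l-1}(\alpha_{i_l}),
\qquad
-w_0(\gamma_m)=s_{i_r}\cdots s_{i_{l+1}}(\alpha_{i_l}).
\]
The last root is $\alpha_{i_l}$ plus a combination of simple roots $\alpha_j$ whose
letter $j$ occurs after position $l$. So these $n$ characters form a basis of the
root lattice, and the lemma follows.
\cqfd

Theorems~\ref{thmtypeA} and~\ref{thmD4} together with Lemma~\ref{lemX} prove
Theorem~\ref{thmA}. In coordinates, a point $\exp(\sum_\alpha z_\alpha e_\alpha)$ of
$Y^\circ\subseteq N_K$ lies in a cluster torus if and only if the roots $\alpha$ with
$z_\alpha\ne0$ generate the root lattice.

\subsection{}
We can now decide when the cluster tori form an atlas. Put $w=w_0w_0^K$, and let
$H^w$ be the subgroup of $H$ fixed by $w$.

\begin{Cor}\label{coratlas}
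Let $G$ be of type $A_n$ or $D_4$. The cluster tori cover $Y^\circ$ if and only if
$H^w=Z(G)$. In type $A_n$ this means that the permutation $w$ is a single cycle.
\end{Cor}

\proof
The frozen variables have the characters $w_0^K(\varpi_i)-w_0(\varpi_i)$, whose
common kernel is $H^w$. So the stabilizer of any point of $Y^\circ$ is contained in
$H^w$. By Theorem~\ref{thmA} it remains to show that every $h\in H^w$ fixes a point
of $Y^\circ$.

Let $u$ and $v$ be representatives of $w_0^K$ and $w_0$ in $G$. Then
$Y^\circ=N_K\cap\Omega$, where $\Omega=uB^-Bv^{-1}$. This open set is stable under
left multiplication by $B'=uB^-u^{-1}$ and right multiplication by $B^-$. The
centralizer $L$ of $h$ is connected since $G$ is simply connected, and it contains
$uv^{-1}\in\Omega$.

Let $N'\subseteq B^-$ be generated by the negative root subgroups supported on $K$.
Every root belongs to exactly one of $B'$, $N_K$, $N'$. Hence
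$(B'\cap L)(N_K\cap L)(N'\cap L)$ is dense in $L$, and meets $\Omega$. It follows that
$N_K\cap L$ meets $\Omega$, as required.

In type $A_n$, the group $H^w$ consists of the diagonal matrices which are constant
on the cycles of $w$. This gives the last statement.
\cqfd

\begin{example}{\rm
Take $G=SL_6$ and $J=\{1,3\}$, the running example of \cite{GLS}. Then $w$ reverses
the order of three blocks of sizes $1,2,3$. It is the cycle $(1\,6\,3\,5\,2\,4)$, so
there are no deep points. For the full flag variety of $SL_{n+1}$ with $n\ge2$ we
have $w=w_0$, and deep points exist.
\finex}
\end{example}

\section{Grassmannians and positroid varieties}\label{sect7}

\subsection{}
For $Y=\Gr(k,N)$ the cluster structure is that of Scott \cite[\S10.3]{GLS}, and the
frozen variables are the cyclically consecutive Pl\"ucker coordinates. A subspace
$V\subseteq\C^N$ is fixed by a non-scalar diagonal matrix if and only if
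$V=(V\cap\C^S)\oplus(V\cap\C^{S'})$ for a nontrivial partition $S\sqcup S'$ of the
coordinates, that is, if and only if its matroid is disconnected. The permutation
$w$ is a rotation by $k$ steps. We obtain the following.

\begin{Cor}
A point of $\Gr(k,N)^\circ$ lies in a cluster torus if and only if its matroid is
connected. The cluster tori cover $\Gr(k,N)^\circ$ if and only if $\gcd(k,N)=1$.
\cqfd
\end{Cor}

\begin{example}{\rm
Let $Z$ be a set of $k$ roots of the equation $z^N=(-1)^{k-1}$, and let $V_Z$ be
spanned by the vectors $(1,z,\ldots,z^{N-1})$ for $z\in Z$. These are the fixed
points of the signed cyclic shift, and the critical points of the mirror
superpotential at $q=1$; see \cite{Ka}. They belong to $\Gr(k,N)^\circ$ by the
Vandermonde formula. The algebra of diagonal matrices preserving $V_Z$ is stable
under the shift. So it is spanned by the matrices
${\rm diag}(1,\zeta,\ldots,\zeta^{N-1})$ with $\zeta Z=Z$. Hence $V_Z$ lies in a
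cluster torus if and only if $Z$ has no rotational symmetry.
\finex}
\end{example}

\subsection{}
We now turn to the other positroid strata. The quiver of a reduced plabic graph
\cite{Po} has one vertex for each interior face, and one arrow across each edge with
ends of different colours which separates two interior faces. The following lemma
replaces Lemma~\ref{lemsink}.

\begin{Lem}\label{lembrick}
Let $k$ be an interior face of a reduced plabic graph which shares a vertex with a
boundary face. Then some sequence of mutations avoiding $k$ turns $k$ into a source
or a sink.
\end{Lem}

\proof
We may assume that the graph is connected. Let $A$ be its dimer algebra, and $e$ the
sum of the idempotents of the boundary faces. We use the following results.
\begin{itemize}
\item There is a Hom-finite 2-Calabi-Yau triangulated category with a
cluster-tilting object $T$ whose endomorphism algebra is $A/AeA$. Mutation of the
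cluster-tilting objects reachable from $T$ induces mutation of their quivers
\cite{Pr}.
\item We have $e_kAe_k=\C[[t]]$, where $t$ is the cycle around any vertex of the face
$k$ \cite{CKP}.
\item The quiver has a green-to-red sequence \cite{FS}. Hence the shift $\Sigma T$ is
reachable from $T$.
\end{itemize}
By hypothesis $t$ can be chosen to pass through a boundary face. So the summand $M$
of $T$ corresponding to $k$ satisfies $\End(M)=\C$.

For an object $R$, define $\pi R$ by a triangle
\[
R\to\pi R\to M^{a}\to\Sigma R
\]
whose last map is a minimal right $\add M$-approximation. If $R$ is cluster-tilting
then so is $M\oplus\pi R$; this is the Bongartz completion of $M$ with respect to $R$.
The completions with respect to two neighbouring cluster-tilting objects are equal,
or differ by one mutation fixing $M$ (see \cite{Ca}). Since $\pi T=T$, the object
$T'=M\oplus\pi(\Sigma T)$ is reached from $T$, up to multiplicities, by mutations
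fixing $M$.

The space $\Hom(M,\Sigma^2M)$ is dual to $\End(M)=\C$. So the triangle defining
$E=\pi(\Sigma M)\in\add T'$ is the Auslander-Reiten triangle
\[
\Sigma M\to E\to M\to\Sigma^2M .
\]
The object $M$ is not a summand of $E$, because $M$ has no nonzero radical
endomorphism. Every map to $M$ from another indecomposable summand of $T'$ factors
through $E$. Hence this is an exchange triangle of $T'$, and mutation at $M$ replaces
$M$ by $\Sigma M$. As $\Hom(\Sigma M,\Sigma M)=\C$, the second exchange triangle is
$M\to0\to\Sigma M\to\Sigma M$. Its middle term is zero, so $M$ is a source or a sink
of the quiver of $T'$.
\cqfd

\subsection{}
We recall some facts from \cite{Po} and \cite[\S7]{La}. A bounded affine permutation
of period $N$ is a bijection $f\colon\Z\to\Z$ with $f(i+N)=f(i)+N$ and
$i\le f(i)\le i+N$. It is the trip permutation of some reduced plabic graphs, whose
quivers are all mutation equivalent. We denote any of them by $Q_f$.

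Call $i$ {\em trivial} for $f$ if $f(i)\in\{i,i+N\}$. A trivial index corresponds to
a lollipop, and erasing it lowers $N$ without changing $Q_f$.

Let $s_i$ exchange $i$ and $i+1$ modulo $N$. Take a reduced graph for a bounded
affine permutation $g$. If $g(i)>g(i+1)$, joining the boundary edges $i$ and $i+1$ by
a bridge gives a reduced graph for $gs_i$, with one more face. If
$g^{-1}(i)>g^{-1}(i+1)$, a bridge with the opposite colouring gives a reduced graph
for $s_ig$. The face behind the bridge is either a boundary face, as happens when $i$
or $i+1$ is trivial for $g$, or a new vertex of the quiver. In both cases the
resulting quiver does not depend on the colouring of the bridge.

\begin{Thm}\label{thmplabic}
The quiver of every reduced plabic graph has the covering property.
\end{Thm}

\proof
We follow the recursion of \cite{MS}. We use induction on $N$, then on the number of
faces, then on $t=\min_i(f(i)-i)$. We may assume that $f$ has no trivial index.

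Choose $i$ with $f(i)=i+t$. Then $f(i)<f(i+1)$, and $g=fs_i$ is bounded. So $f$ is
obtained from $g$ by adding a bridge. If $i$ or $i+1$ is trivial for $g$, then
$Q_f=Q_g$ and we are done. Otherwise $2\le t\le N-1$, and there are two cases.

Suppose that $g^{-1}(i)>g^{-1}(i+1)$. Adding the opposite bridge to $g$ gives
$f'=s_ig$. Its graph has the same quiver and the same number of faces as that of $f$.
We have $f'(i+1)=i+t$, so the induction hypothesis applies to $f'$.

Suppose that $g^{-1}(i)<g^{-1}(i+1)$. Then $h=s_ig$ is bounded, and $f$ is obtained
from $h$ by adding two bridges of opposite colourings. Let $c$ be the face between
the two bridges, and $k$ the face behind the inner one. The three other sides of $c$
border boundary faces, and $Q_f\setminus c=Q_g$. If $k$ is a boundary face, then $c$
is isolated and Lemma~\ref{lemisol} applies. If not, $c$ is a leaf attached to $k$,
and $Q_f\setminus\{c,k\}=Q_h$. In the graph of $g$, the ends of the bridge are
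vertices shared by $k$ and a boundary face. We conclude by Lemma~\ref{lembrick} and
Corollary~\ref{cortail}.
\cqfd

This completes the proof of Theorem~\ref{thmB}. By a theorem of Galashin and Lam
\cite{GL1}, the coordinate ring of an open positroid variety is the cluster algebra
of the corresponding reduced plabic graph. So the conjecture of \cite{CGSS} holds for
every open positroid variety.

\section{Remarks on other cases}\label{sect8}

\subsection{}
For words of type $A_n$ and for plabic graphs the proof constructs the clusters it
uses, independently of the field. In Proposition~\ref{propleaf} they come from two
algebras with quiver $Q\setminus c$ and one with quiver $Q\setminus\{c,k\}$. In
Lemma~\ref{lemisol} they come from two algebras with quiver $Q\setminus c$. Hence, if
$Q$ has $d$ vertices, the free points are covered by at most $(1+\sqrt2)^d$ cluster
tori.

\subsection{}
If the skew-symmetric matrix of $Q$ is unimodular, then $X$ is generated by the
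degrees of the coefficients, and every point is free. This is the case for $Q(\ii)$
when $\ii$ is a positive braid whose closure is a knot, since the matrix is then the
intersection form of a surface with one boundary component. So, by
Theorem~\ref{thmtypeA}, the corresponding cluster variety is the union of its tori.
In characteristic $2$ it is the augmentation variety of the associated Legendrian
knot \cite{GSW}.

\subsection{}
Lemma~\ref{lemX} and Proposition~\ref{propred} hold in all types $A,D,E$. For a given
diagram, Theorem~\ref{thmA} would therefore follow from the covering property for
finitely many quivers, those of the elements of $W$ of minimal length in their
conjugacy classes. We have checked these only in types $A_n$ and $D_4$.

Since the covering property depends only on the mutation class, Theorem~\ref{thmA}
also holds whenever the quiver of $\A_J$ is mutation equivalent to one of the quivers
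of Theorem~\ref{thmB}. This applies to the even-dimensional quadrics, of cluster type
$(A_1)^{n-2}$, and to the isotropic Grassmannian of type $D_5$, of cluster type $A_5$
\cite[\S12, \S13]{GLS}. We do not know whether it holds for all partial flag
varieties of types $D_n\ (n\ge5)$ and $E$.

\small
\begin{thebibliography}{CGSS}

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin, A. Zelevinsky, {\em Cluster algebras III:
Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).

\bibitem[BM]{BM} J. Beyer, G. Muller, {\em Deep points of cluster algebras},
Int. Math. Res. Not. (2025).

\bibitem[\c{C}KP]{CKP} \.{I}. \c{C}anak\c{c}{\i}, A. King, M. Pressland, {\em Perfect
matching modules, dimer partition functions and cluster characters}, Adv. Math. 443
(2024).

\bibitem[Ca]{Ca} P. Cao, {\em $\mathcal G$-systems}, Adv. Math. 388 (2021).

\bibitem[CGSS]{CGSS} M. Castronovo, M. Gorsky, J. Simental, D. Speyer, {\em Cluster
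deep loci and mirror symmetry}, arXiv:2402.16970.

\bibitem[FZ]{FZ} S. Fomin, A. Zelevinsky, {\em Cluster algebras I: Foundations},
J. Amer. Math. Soc. 15 (2002).

\bibitem[FS]{FS} N. Ford, K. Serhiyenko, {\em Green-to-red sequences for positroids},
J. Combin. Theory Ser. A 159 (2018).

\bibitem[GL1]{GL1} P. Galashin, T. Lam, {\em Positroid varieties and cluster
algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem[GL2]{GL2} P. Galashin, T. Lam, {\em Plabic links, quivers, and skein
relations}, Algebr. Comb. 7 (2024).

\bibitem[GSW]{GSW} H. Gao, L. Shen, D. Weng, {\em Augmentations, fillings, and
clusters}, Geom. Funct. Anal. 34 (2024).

\bibitem[GP]{GP} M. Geck, G. Pfeiffer, {\em Characters of finite Coxeter groups and
Iwahori-Hecke algebras}, Oxford University Press, 2000.

\bibitem[GLS]{GLS} C. Gei{\ss}, B. Leclerc, J. Schr\"oer, {\em Partial flag varieties
and preprojective algebras}, Ann. Inst. Fourier 58 (2008).

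\bibitem[GLS2]{GLS2} C. Gei{\ss}, B. Leclerc, J. Schr\"oer, {\em Kac-Moody groups and
cluster algebras}, Adv. Math. 228 (2011).

\bibitem[Ka]{Ka} S. Karp, {\em Moment curves and cyclic symmetry for positive
Grassmannians}, Bull. Lond. Math. Soc. 51 (2019).

\bibitem[La]{La} T. Lam, {\em Totally nonnegative Grassmannian and Grassmann
polytopes}, Current Developments in Mathematics 2014, International Press, 2016.

\bibitem[Mu]{Mu} G. Muller, {\em $\A=\U$ for locally acyclic cluster algebras},
SIGMA 10 (2014).

\bibitem[MS]{MS} G. Muller, D. Speyer, {\em Cluster algebras of Grassmannians are
locally acyclic}, Proc. Amer. Math. Soc. 144 (2016).

\bibitem[NS]{NS} S. Neville, J. Simental, {\em Mysterious points in keys but not
trees}, preprint.

\bibitem[Po]{Po} A. Postnikov, {\em Total positivity, Grassmannians, and networks},
arXiv:math/0609764.

\bibitem[Pr]{Pr} M. Pressland, {\em Calabi-Yau properties of Postnikov diagrams},
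Forum Math. Sigma 10 (2022).

\bibitem[Sc]{Sc} J. Scott, {\em Grassmannians and cluster algebras}, Proc. London
Math. Soc. 92 (2006).

\bibitem[SW]{SW} L. Shen, D. Weng, {\em Cluster structures on double Bott-Samelson
cells}, Forum Math. Sigma 9 (2021).

\end{thebibliography}

\end{document}
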